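# Global stability for Lotka–Volterra systems with infinite delay and feedback controls: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract**: Faria and Muroya proved that a Lotka–Volterra system with infinite distributed delays and feedback controls has a globally attractive saturated equilibrium whenever a certain comparison matrix is an M-matrix, possibly singular, and that this equilibrium is stable if it is positive. We deduce their theorem from one elementary estimate for a single species and its control. Applied to suprema, the estimate gives boundedness and stability. Applied to upper limits, it gives attractivity. The proof uses neither compactness of orbits nor linearisation. It also gives stability for equilibria on the boundary, and needs no condition on the control kernels near zero.

## 1. Introduction

A population model with delays is expected to settle at an equilibrium when the instantaneous self-limitation of each species outweighs all the delayed terms. For Lotka–Volterra systems, this balance is usually expressed through an M-matrix. The delicate case is that of exact balance, in which the matrix is singular and the obvious estimates leave no margin. Infinite delays add a second difficulty, since the initial history never stops acting on the solution.

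Such questions have been studied for uncontrolled systems, see e.g. [4], and for competitive systems with feedback controls, see e.g. [6, 9]. Here we are concerned with the general model of Faria and Muroya [5],

$$
\left\{
\begin{aligned}
x_i'(t)&=x_i(t)\Big(b_i-\mu_ix_i(t)-\sum_{j=1}^n a_{ij}\int_0^\infty K_{ij}(s)x_j(t-s)\,ds-c_i\int_0^\infty G_i(s)u_i(t-s)\,ds\Big),\\
u_i'(t)&=-e_iu_i(t)+d_ix_i(t),\qquad i=1,\dots,n.
\end{aligned}
\right.\tag{1.1}
$$

The constants $\mu_i,c_i,d_i,e_i$ are positive, and $b_i,a_{ij}$ are real numbers of any sign. The kernels $K_{ij},G_i$ are non-negative and have integral 1 over $[0,\infty)$. The unknown $x_i$ is the density of the $i$th species and $u_i$ is its control. Accordingly, an initial condition is called *admissible* if

$$
x_i,\,u_i\ \text{ are bounded, continuous and non-negative on }(-\infty,0],\qquad x_i(0)>0,\quad u_i(0)>0.\tag{1.2}
$$

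Put $\gamma_i=c_id_i/e_i$ and

$$
M=\operatorname{diag}(\mu_i+\gamma_i)+[a_{ij}],\qquad \hat M=\operatorname{diag}(\mu_i-\gamma_i)-\big[|a_{ij}|\big].\tag{1.3}
$$

The main result of [5] is Theorem 3.2 in the numbering of its 2013 preprint, which we follow. It states that if $\hat M$ is an M-matrix, then (1.1) has a unique saturated equilibrium, which attracts all admissible solutions and is globally asymptotically stable if it is positive.

The proof in [5] has four separate parts. Existence comes from the theory of P-matrices, and boundedness from an argument by contradiction. Stability comes from linearisation and the linear theory in [4]. Attractivity comes from the fluctuation lemma, precompactness of orbits in a fading memory space, and a discussion of cases. This last part uses a positivity assumption [5, (1.3)], whose role is to ensure that each $G_i$ has mass arbitrarily close to zero. A later approach by Lyapunov functionals [10] requires kernels with finite first moments, so it does not cover the theorem (see also Example 4.2).

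Our goal is to obtain boundedness, stability and attractivity from one inequality. Roughly, if the $i$th species is subject to a forcing of size $F$, then the size $Z$ of its deviation from equilibrium satisfies $(\mu_i-\gamma_i)Z\le F$. We show that $\mu_i-\gamma_i$ can be replaced by $\mu_i-\gamma_i+\varepsilon$, with $\varepsilon>0$ independent of the solution. The reason is that a control which stays high for long pushes its species down, and then has to fall as well. Since $\hat M+\varepsilon I$ has a non-negative inverse, the theorem follows.

Several ingredients are borrowed. The use of upper limits, and the idea that the control cannot attain its least favourable value, come from [5, (3.18)]. Pairing a supremum bound with a bound on upper limits is a standard small-gain technique, see Jiang, Teel and Praly [8] and Teel [12], and [3, 13] for networks and delay systems. Componentwise upper limits are combined with singular M-matrices, for discrete neural networks, by Oliveira and Teixeira [11]. No theorem from these papers is used below. Our contribution is the uniform estimate in Lemma 3.1.

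Section 2 fixes the notation and records two comparison rules. Section 3 contains the scalar estimate and the proof of the theorem. Section 4 gives two immediate extensions and two examples. The refined extinction criteria of [5, Theorems 4.1–4.4], which have different hypotheses, are not treated here.

## 2. Notation and comparison rules

Inequalities between vectors or matrices are understood entrywise. We write $\mathbf 1=(1,\dots,1)$, $X=(x,u)$, and $X_t(s)=X(t+s)$ for $s\le0$.

By the standard local theory [7], problem (1.1)–(1.2) has a unique solution on a maximal interval, and this interval is $[0,\infty)$ if the solution stays bounded. The form of the equations shows that $x_i(t)>0$ and $u_i(t)>0$ for $t\ge0$.

Stability refers to the norm
$$\|\phi\|_g=\sup_{s\le0}\frac{|\phi(s)|}{g(s)},$$
where $g:(-\infty,0]\to[1,\infty)$ is any fixed continuous non-increasing function such that $g(0)=1$ and

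$$
\int_0^\infty g(-s)K_{ij}(s)\,ds<\infty,\qquad\int_0^\infty g(-s)G_i(s)\,ds<\infty,\qquad i,j=1,\dots,n.\tag{2.1}
$$

This includes the norms of the phase spaces used in [5], as well as the supremum norm ($g\equiv1$).

We treat two settings at the same time. In both, functions are assumed to be bounded and measurable.

**(S)** Functions are defined on a compact interval $[0,T]$, and $p\preceq R$ means $\sup_{[0,T]}p\le R$.

**(L)** Functions are defined on $[0,\infty)$, and $p\preceq R$ means $\limsup_{t\to\infty}p(t)\le R$.

In either setting, $\|p\|$ is the least $R$ such that $|p|\preceq R$, and
$$(K*p)(t)=\int_0^tK(s)p(t-s)\,ds.$$

**Lemma 2.1.** *Let $R\ge0$ and $p\preceq R$.*

*(i) If $K\ge0$ is integrable, then $K*p\preceq R\int_0^\infty K$.*

*(ii) Let $q'=\lambda(q)(p-q)$, where $\lambda$ is an affine function with $\lambda(0)\ge0$ and $\lambda(q(t))>0$ for all $t$. In setting (S), assume also that $q(0)\le R$. Then $q\preceq R$.*

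*Proof.* In setting (S), (i) is obvious, and (ii) holds because $q'<0$ whenever $q>R$.

In setting (L), take $\delta>0$ and $t_0$ such that $p\le R+\delta$ on $[t_0,\infty)$. For $t\ge t_0$,
$$(K*p)(t)\le(R+\delta)\int_0^\infty K+\sup|p|\int_{t-t_0}^\infty K,$$
which gives (i). Also, for $t\ge t_0$ we have $q'\le-\delta\lambda(q)<0$ whenever $q\ge R+2\delta$. Thus the inequality $q\le R+2\delta$ persists once it holds. If it never held, $q$ would stay in $[R+2\delta,q(t_0)]$, where $\lambda$ has a positive minimum. Then $q'$ would be bounded above by a negative constant, which is impossible. ∎

## 3. Existence and global stability of the saturated equilibrium

**Definition 3.1.** A point $X^*=(x^*,u^*)$ is a **saturated equilibrium** of (1.1) if $u_i^*=d_ix_i^*/e_i$ and
$$x_i^*\ge0,\qquad (Mx^*)_i\ge b_i,\qquad x_i^*\big((Mx^*)_i-b_i\big)=0,\qquad i=1,\dots,n.$$

**Definition 3.2.** A square matrix $B$ is an **M-matrix** if its off-diagonal entries are non-positive and its eigenvalues have non-negative real parts.

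We need only two standard facts about an M-matrix $B$ [1, Chapter 6]: its diagonal entries are non-negative, and

$$
B+\varepsilon I\ \text{ is invertible, with }\ (B+\varepsilon I)^{-1}\ge0,\ \text{ for every }\varepsilon>0.\tag{3.1}
$$

Existence follows from the usual fixed point form of a linear complementarity problem (cf. [2]).

**Theorem 3.1.** *If $\hat M$ is an M-matrix, then (1.1) has exactly one saturated equilibrium.*

*Proof.* The conditions on $x^*$ in Definition 3.1 say that $x^*$ is a fixed point of the map $\Psi:\mathbb R^n\to\mathbb R^n$ given by
$$\Psi_i(x)=\frac1{\mu_i+\gamma_i}\max\Big\{0,\;b_i-\sum_ja_{ij}x_j\Big\}.$$
Let $\gamma=\min_i\gamma_i$. By (3.1), the vector $\eta=(\hat M+\gamma I)^{-1}\mathbf 1$ has positive entries, and it satisfies $\sum_j|a_{ij}|\eta_j<\mu_i\eta_i$ for all $i$. Hence $\Psi$ is a contraction for the norm $\max_i|x_i|/\eta_i$. ∎

We now turn to one species and its control, measured from an equilibrium level $\xi$ and subject to a forcing $f$:

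$$
y'=-\mu(\xi+y)\big(\alpha+y+\rho\,G*v+f\big),\qquad v'=e(y-v),\qquad y,v>-\xi.\tag{3.2}
$$

Here $\mu,e>0$, $0<\rho\le1$, and $\xi,\alpha\ge0$ with $\alpha\xi=0$. The kernel $G$ is non-negative with integral 1.

**Lemma 3.1.** *There is $\kappa>0$, depending only on $\mu,e,\rho,\xi$ and $G$, for which the following holds in both settings. Let $y,v$ be $C^1$ functions satisfying (3.2), let $Z=\max\{\|y\|,\|v\|\}$, and let $F\ge\|f\|$. In setting (S), assume also that $|y(0)|,|v(0)|\le F$. Then*
$$(1-\rho+\kappa)Z\le F.$$

*Proof.* If $\xi=0$, then $y,v>0$, so $y'=\mu y(p-y)$ with $p\le|f|$. Lemma 2.1(ii) gives $y\preceq F$ and then $v\preceq F$. Thus $\kappa=\rho$ works.

Now let $\xi>0$, so that $\alpha=0$. Choose $r>0$ with $\int_0^rG\ge3/4$, and set
$$\sigma=\frac\rho4,\qquad \ell=\frac4\sigma\Big(\frac1{\mu\xi}+\frac1e\Big),\qquad\theta=\sigma\exp\big(-e(r+\ell)\big),\qquad\kappa=\frac{\rho^2\theta}2.$$
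Suppose that $F<(1-\rho+\kappa)Z$. Then $Z>0$ and, since $\kappa\le\rho/2$,
$$F<m:=(1-2\sigma)Z.$$

*Claim.* $v\preceq(1-\theta)Z$.

By Lemma 2.1(i), applied to the part of $G$ on $(r,\infty)$, the integral in (3.3) below is $\preceq Z/4$. Hence the inequalities

$$
|y(t)|,\,|v(t)|\le2Z,\qquad|f(t)|\le m,\qquad\int_r^tG(s)|v(t-s)|\,ds\le\frac Z2\tag{3.3}
$$

hold for $r\le t\le T$ in setting (S), and for all large $t$ in setting (L).

Take $t\in[r+\ell,T]$ in setting (S), or $t$ large in setting (L). Assume that $v>(1-\sigma)Z$ throughout $[t-r-\ell,t]$. On $J=[t-\ell,t]$ we then have $G*v\ge\frac34\cdot\frac34Z-\frac12Z>0$, and so
$$y'\le-\mu(\xi+y)(y-m)\le-\mu(\xi+m)(y-m),$$
where the last two expressions differ by $\mu(y-m)^2$. Therefore the function
$$\Phi=\frac y{\mu(\xi+m)}+\frac ve$$
satisfies $\Phi'\le(m-y)+(y-v)<-\sigma Z$ on $J$, and it falls by more than $\sigma\ell Z$ across $J$. This is impossible, since (3.3) gives $|\Phi|\le\sigma\ell Z/2$ on $J$.

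Consequently, there is $t_1\ge0$ such that
$$0\le t-t_1\le r+\ell,\qquad v(t_1)\le(1-\sigma)Z.$$
In setting (S) this is also true for $t<r+\ell$, with $t_1=0$, because $v(0)\le F<m$. Put $\omega=\exp(-e(t-t_1))$. Integrating $v'=e(y-v)$ from $t_1$ to $t$ gives
$$v(t)\le\omega(1-\sigma)Z+(1-\omega)\max_{[t_1,t]}y.$$
Since $y\preceq Z$ and $\omega\sigma\ge\theta$, the Claim follows.

It remains to carry this gain around the feedback loop. Put $Q=F+\rho(1-\theta)Z$. By the Claim and Lemma 2.1(i), $\rho\,G*v+f\preceq Q$. Lemma 2.1(ii), applied first to $q=-y$ with $\lambda(q)=\mu(\xi-q)$ and then to $q=-v$ with $\lambda\equiv e$, gives
$$-y\preceq Q,\qquad-v\preceq Q.$$
Hence $-\rho\,G*v-f\preceq F+\rho Q$, and the same rule for $q=y$ gives
$$y\preceq F+\rho Q.$$
Thus $Z\le\max\{(1-\theta)Z,\;Q,\;F+\rho Q\}$. But our assumption on $F$ yields
$$Q<(1+\kappa-\rho\theta)Z\le\Big(1-\frac{\rho\theta}2\Big)Z,\qquad F+\rho Q<\Big(1+\kappa-\frac{\rho^2\theta}2\Big)Z=Z.$$
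So $Z<Z$, a contradiction. ∎

We can now prove the theorem of Faria and Muroya, with a stronger conclusion on stability.

**Theorem 3.2.** *Assume that $\hat M$ is an M-matrix, and let $X^*=(x^*,u^*)$ be the unique saturated equilibrium of (1.1). There is a constant $C$ such that every solution $X$ of (1.1)–(1.2) is defined on $[0,\infty)$ and satisfies*

$$
\|X_t-X^*\|_g\le C\,\|X_0-X^*\|_g\quad\text{for all }t\ge0,\qquad\lim_{t\to\infty}X(t)=X^*.\tag{3.4}
$$

*In particular, $X^*$ is globally asymptotically stable, whether or not it is positive.*

*Proof.* Put $y_i=x_i-x_i^*$ and $v_i=(e_i/d_i)u_i-x_i^*$. For $t\ge0$, the pair $(y_i,v_i)$ satisfies (3.2) with $\mu=\mu_i$, $e=e_i$, $G=G_i$ and
$$\xi=x_i^*,\qquad\rho=\frac{\gamma_i}{\mu_i},\qquad\alpha=\frac{(Mx^*)_i-b_i}{\mu_i},\qquad f=\frac1{\mu_i}\Big(\sum_ja_{ij}\,K_{ij}*y_j+h_i\Big),$$
where
$$h_i(t)=\sum_ja_{ij}\int_t^\infty K_{ij}(s)y_j(t-s)\,ds+\gamma_i\int_t^\infty G_i(s)v_i(t-s)\,ds$$
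is the contribution of the initial history. Definition 3.1 gives $\xi,\alpha\ge0$ and $\alpha\xi=0$. Also $\rho\le1$, because the diagonal of $\hat M$ is non-negative. Let $\kappa_i$ be given by Lemma 3.1, and set $\varepsilon=\min_i\mu_i\kappa_i$. This number does not depend on the solution.

Write $\Delta=\|X_0-X^*\|_g$. Since $g(t-s)\le g(-s)$ for $0\le t\le s$, condition (2.1) provides a constant $C_0$, independent of the solution, such that
$$|h_i(t)|,\ \ \mu_i|y_i(0)|,\ \ \mu_i|v_i(0)|\ \le\ C_0\Delta\qquad\text{for all }i\text{ and all }t\ge0.$$
Moreover $h_i(t)\to0$ as $t\to\infty$, because the initial history is bounded.

In either setting, let $Z_i=\max\{\|y_i\|,\|v_i\|\}$ and $Z=(Z_1,\dots,Z_n)$. By Lemma 2.1(i), $\|K_{ij}*y_j\|\le Z_j$.

*Boundedness and stability.* Use setting (S), with any $T$ in the interval of existence. Lemma 3.1 applies with $\mu_iF=\sum_j|a_{ij}|Z_j+C_0\Delta$ and gives

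$$
(\mu_i-\gamma_i+\varepsilon)Z_i\le\sum_j|a_{ij}|Z_j+C_0\Delta,\qquad i=1,\dots,n.\tag{3.5}
$$

By (3.1), $Z\le C_0\Delta\,(\hat M+\varepsilon I)^{-1}\mathbf 1$. This bound does not depend on $T$. Hence the solution exists on $[0,\infty)$ and satisfies $|X(t)-X^*|\le C_1\Delta$ there, with $C_1$ independent of the solution. Since $g\ge1$, and $g(t+s)\le g(s)$ for $s\le-t$, the inequality in (3.4) holds with $C=\max\{1,C_1\}$.

*Attractivity.* The solution is bounded, so we may use setting (L). Now $\|h_i\|=0$ and there is no condition at $t=0$. Thus Lemma 3.1 gives (3.5) without the term $C_0\Delta$, that is, $(\hat M+\varepsilon I)Z\le0$. By (3.1), $Z=0$. ∎

**Remark 3.1.** In [5], a weighted norm is first chosen for $\hat M+\delta_0I$, a strict inequality is then obtained along a sequence of times, and finally $\delta_0$ is made small. The weights depend on $\delta_0$, so in the singular case this last step calls for a margin that is uniform in $\delta_0$. Here the margin $\varepsilon$ is found for each species before the estimates are coupled, and the question does not arise.

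## 4. Extensions and examples

**Remark 4.1.** The proof also covers the systems with Stieltjes integrals in [5, (1.4)], and hence discrete delays. There $K_{ij}(s)\,ds$ is replaced by a signed measure of total variation 1, and $G_i(s)\,ds$ by a probability measure. Read $\int_0^t$, $\int_r^t$ and $\int_t^\infty$ as integrals over $[0,t]$, $(r,t]$ and $(t,\infty)$, and use the total variation measures in (2.1) and Lemma 2.1(i). Nothing else changes, since $f$ was not required to be continuous.

**Remark 4.2.** Convergence to $X^*$ persists if each $b_i$ is replaced by a continuous function $b_i(t)$ tending to $b_i$ (cf. [5, Corollary 4.1]). It suffices to add $b_i-b_i(t)$ to $h_i(t)$, and to add $\max_i\sup_t|b_i-b_i(t)|$ to $C_0\Delta$ in (3.5).

The first example shows why the margin $\varepsilon$ is needed.

**Example 4.1.** Let $n=2$, $\gamma_i=\mu_i$, $a_{11}=a_{21}=a_{22}=0$ and $a_{12}\ne0$. Then
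$$\hat M=\begin{bmatrix}0&-|a_{12}|\\0&0\end{bmatrix}$$
is an M-matrix, but no vector $\eta$ with positive entries satisfies $\hat M\eta\ge0$. With $\varepsilon=0$, the inequalities (3.5) would hold for every $Z\ge0$ and give no information. Theorem 3.2 gives global asymptotic stability for all $b_1,b_2$ and all kernels.

The second example shows that the hypothesis must take the size of the delayed controls into account.

**Example 4.2.** Let $n=1$, $a_{11}=0$, $\mu_1=d_1=e_1=1$, $c_1=27$, $b_1=28$ and $G_1(s)=\exp(-s)$. With $z(t)=\int_0^\infty G_1(s)u(t-s)\,ds$, system (1.1) becomes
$$x'=x(28-x-27z),\qquad u'=x-u,\qquad z'=u-z,$$
and every positive initial point comes from an admissible history. At the equilibrium $(1,1,1)$ the characteristic equation is $(\zeta+1)^3+27=0$, with roots $-4$ and $\frac12\pm\frac{3\sqrt3}2\,i$. The stable manifold is therefore a curve, and the saturated equilibrium is not globally attractive. In particular, the control-independent criterion stated as Theorem 3.1 in the arXiv version of [10] needs a further restriction when the controls are delayed.
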